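\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMDP}{\textsc{MinMaxDP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Constant-Factor Approximation for Min-Max Disjoint Paths\\ and Train Routing in Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-max disjoint paths problem asks for $k$ arc-disjoint $s$-$t$-paths whose longest member is as short as possible. Bhaskar, Eickhoff, Kauther, Matuschke, Peis and Vargas Koch showed that it governs the approximability of routing trains under a headway constraint. They gave a polynomial-time $O(\log k)$-approximation for series-parallel digraphs and asked whether the nearly logarithmic hardness known for acyclic digraphs extends to this class.

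We answer this question in the negative by giving a deterministic polynomial-time constant-factor approximation for all series-parallel digraphs and all $k$. We also give a $(1+\varepsilon)$-approximation in quasi-polynomial time, so the problem is not \textsf{APX}-hard on these graphs unless $\textsf{NP}\subseteq\textsf{QP}$. Both results carry over to train routing.
\end{abstract}

\section{Introduction}

Trains that use the same track must keep a minimum distance in time, called the headway. If it is small, the trains can follow each other along a few fast routes. If it is large, they must spread out over the network, and the last arrival is determined by the slowest of several disjoint routes. Bhaskar et al.~\cite{BEKMPV} proved that the second situation already contains the whole difficulty of approximating the makespan. In this paper we study the resulting static problem on series-parallel networks.

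\subsection{Model}

An instance of \textsc{Min-Max Disjoint Paths} (\MMDP) consists of a digraph $D=(V,A)$ with $m$ arcs, lengths $\tau_a\in\mathbb Z_{\ge0}$, a source $s$, a sink $t$ and a number $k$. We seek pairwise arc-disjoint $s$-$t$-paths $P_1,\dots,P_k$ that minimise $\max_i\tau(P_i)$, and we write $\OPT$ for the optimal value. We assume that $k$ disjoint paths exist, so $k\le m$.

In \textsc{Train Makespan Optimization} (TMO), $d$ trains travel from $s$ to $t$, and two trains may enter the same arc only at times that are at least $\Delta$ apart. The goal is to minimise the time of the last arrival.

A \emph{series-parallel} digraph is either a single arc or is built from two series-parallel digraphs. A series composition identifies the sink of the first with the source of the second. A parallel composition identifies the two sources and the two sinks.

\subsection{The min-max disjoint paths problem}

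Li, McCormick and Simchi-Levi~\cite{LMS} proved that \MMDP{} is \textsf{NP}-hard already for $k=2$. For constant $k$ it has an FPTAS on acyclic digraphs~\cite{FGLZ}. When $k$ is part of the input, a construction of Dokka and Goerigk~\cite{DG} excludes a $\log^{1-\varepsilon}(k)$-approximation on acyclic digraphs unless $\textsf{NP}\subseteq\textsf{QP}$~\cite[Theorem~1]{BEKMPV}.

On a series composition of bundles of parallel arcs, the problem is a strongly \textsf{NP}-hard scheduling problem. For this case Hsu~\cite{Hsu} gave a $2$-approximation, Das and Wiese~\cite{DW} a PTAS, and Grage, Jansen and Klein~\cite{GJK} an EPTAS.

For general series-parallel digraphs, the best guarantee we know of is
\[
(1+\varepsilon)\min\{H_k,\ \varphi(D)+1\}
\]
from~\cite[Theorem~8]{BEKMPV}. Here $H_k$ is the $k$-th harmonic number, and $\varphi(D)$ is the nesting depth of the series components in the decomposition of $D$. Both terms are unbounded.

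\subsection{Contributions and overview}

\noindent\textbf{A constant-factor approximation.}
Our main result removes the dependence on $k$ and on $\varphi(D)$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $1484$-approximation algorithm for \MMDP{} on series-parallel digraphs.
\end{theorem}

We have not optimised the constant or the degree of the polynomial, and for small $k$ or $\varphi(D)$ the bound of~\cite{BEKMPV} is numerically better. The theorem shows that, unless $\textsf P=\textsf{NP}$, no super-constant hardness result holds for series-parallel digraphs. This settles the second open question of~\cite{BEKMPV}.

The proof goes through a relaxation that we call an \emph{escorted flow} (Section~\ref{sec:escort}). This is an integral flow together with a short fractional route through each of its arcs, such that the routes have small congestion. We show that congestion $F$ costs only $O(\log F)$ in path length (Section~\ref{sec:round}). We then find an escorted flow of constant congestion by dynamic programming (Section~\ref{sec:dp}).

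\head{A quasi-polynomial approximation scheme.}
A much simpler dynamic program (Section~\ref{sec:qptas}) shows that even constant-factor hardness is unlikely.

\begin{theorem}\label{thm:qptas}
For every fixed $\varepsilon>0$, \MMDP{} on series-parallel digraphs has a $(1+\varepsilon)$-approximation algorithm whose running time is $m^{O(\log^4m)}$ times a polynomial in the input size.
\end{theorem}

We do not obtain a polynomial-time approximation scheme. Whether one exists remains open.

\head{Consequences for train routing.}
By~\cite[Theorem~5 and Remark~6]{BEKMPV}, an $\alpha$-approximation for \MMDP{} on series-parallel digraphs gives a $\max\{\alpha,1+\varepsilon\}$-approximation for TMO on these digraphs. The reduction makes at most $m$ calls, on instances with $O(m^2/\varepsilon)$ arcs. This yields the following.

\begin{corollary}
TMO on series-parallel digraphs has a polynomial-time $1484$-approximation and a quasi-polynomial-time approximation scheme.
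\end{corollary}

\noindent\textbf{Ideas from earlier work.}
Joining long paths to short ones, and the balance condition that this preserves, come from~\cite{BEKMPV}. Lemma~\ref{lem:balance}(b) is a version of their Lemma~9. The families $\cG_v$ below are the greedy minimum-cost flows of Bein, Brucker and Tamir~\cite{BBT}. Hierarchies of clusters in a tree are standard; see Frederickson~\cite{Fre}. Lemma~\ref{lem:group} is a variant of the classical fact that a convex curve can be approximated to accuracy $\eta$ with about $\eta^{-1/2}$ segments~\cite{Dud}.

\section{Escorted flows}\label{sec:escort}

Fix a binary decomposition tree $\cT$ of $D$. Its leaves are the arcs, and each inner vertex is an $S$-vertex (series) or a $P$-vertex (parallel). Let $\cT_v$ be the subtree rooted at $v$ and $D_v$ the corresponding subgraph. A \emph{path in $D_v$} always runs from the source of $D_v$ to its sink.

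In Sections~\ref{sec:escort}--\ref{sec:dp}, all lengths are positive multiples of $1/(2m)$, and we compare with solutions of value at most $1$. The proof of Theorem~\ref{thm:main} below justifies this normalisation.

\head{Routes.}
A path in $D_v$ is the same as a subtree of $\cT_v$ that contains $v$, both children of each of its $S$-vertices, and exactly one child of each of its $P$-vertices. A \emph{route} is such a subtree of $\cT$, except that any of its vertices may be marked as \emph{skipped}. A skipped vertex has no children in the route.

A route \emph{uses} an arc if it contains that leaf unskipped. Its \emph{length} is the total length of the arcs it uses plus the number of its skipped vertices. Its length \emph{within} a set of tree vertices counts only the vertices of that set. The \emph{congestion} of a weighted family of routes or paths is the largest total weight that uses a single arc.

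\head{The relaxation.}
A \emph{flow} assigns an integer $k_v\ge0$ to every vertex of $\cT$. We require $k_v=k$ at the root and $k_a\le1$ at the leaves. An $S$-vertex has the same value as each of its children, and the value of a $P$-vertex is the sum of those of its children. An arc $a$ is a \emph{flow arc} if $k_a=1$. Let $\theta_v$ be the total length of the flow arcs in $D_v$. We also think of $\tau_a$ as the \emph{mass} of the flow arc $a$.

\begin{definition}
A flow is \emph{$(\Lambda,F)$-escorted} if $\theta_v\le k_v$ for all $v$, and every flow arc $a$ has a probability distribution $\cR_a$ on the routes that use $a$, such that
\begin{enumerate}[label=(\roman*),nosep]
\item the expected length under each $\cR_a$ is at most $\Lambda$, and
\item the weighted family $\sum_a\tau_a\cR_a$ has congestion at most $F$.
\end{enumerate}
\end{definition}

The routes may use arcs that are not flow arcs. Any $k$ disjoint paths of length at most $1$ form a $(1,1)$-escorted flow, in which each arc is escorted by its own path.

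Given the flow, suitable distributions can be found by linear programming. The variables are the probabilities that a route from $\cR_a$ contains $v$ and that it skips $v$. Any values obeying the rules at $S$- and $P$-vertices are attained by sampling from the root downwards.

\head{Main result and overview.}
Theorem~\ref{thm:main} is a consequence of the next two theorems.

\begin{theorem}\label{thm:round}
Given a $(\Lambda,F)$-escorted flow with $F\ge1$, one can compute in polynomial time $k$ arc-disjoint $s$-$t$-paths, each of length at most $2\lceil1+8\ln(8F)\rceil+8\Lambda$.
\end{theorem}

\begin{theorem}\label{thm:dp}
There is a polynomial-time algorithm that returns an $(82,22)$-escorted flow or reports failure. It does not fail if there are $k$ arc-disjoint $s$-$t$-paths of length at most $1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\OPT=0$, a maximum flow on the arcs of length $0$ solves the instance. Otherwise, for an integer $T\ge1$, put $\tau'_a=(\lfloor m\tau_a/T\rfloor+1)/(2m)$. Every path satisfies
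\[
\tau(P)/(2T)\le\tau'(P)\le\tau(P)/(2T)+1/2 .
\]
So the algorithm of Theorem~\ref{thm:dp} succeeds on $\tau'$ whenever $T\ge\OPT$. By binary search we find a $T$ at which it succeeds and such that $T=1$ or it fails at $T-1$. Then $T\le\OPT$. Theorem~\ref{thm:round} gives paths of $\tau'$-length at most $2\cdot43+8\cdot82=742$, and hence of $\tau$-length at most $1484\,T$.
\end{proof}

\noindent\textbf{Price lists.}
Both proofs compare supplies of short paths. A \emph{list} $S$ is a finite collection of items, each with a mass $\nu_i\ge0$ and a price $x_i\ge0$. Put
\[
\Phi_S(p)=\sum_i\nu_i\,(p-x_i)_+ ,\qquad\text{where } z_+=\max\{z,0\}.
\]
This function is convex. A family of paths is regarded as a list with unit masses, with the lengths as prices. The \emph{sorted sum} of two families joins the $i$-th shortest path of one to the $i$-th shortest path of the other, for all $i$ for which both exist.

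\begin{lemma}\label{lem:lists}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Let $S$ be the sorted sum of $S_1$ and $S_2$. Every $p\ge0$ can be written as $p_1+p_2$ with $p_1,p_2\ge0$ and $\Phi_S(p)=\Phi_{S_1}(p_1)+\Phi_{S_2}(p_2)$.
\item Let $\Phi_S\ge\Phi_{S'}$ on $[0,b)$, where $b\le\infty$, and let the items of $S'$ of price below $b$ have total mass at most $M$. The inequality remains true if only the cheapest mass $M$ of $S$ is kept.
\item If $\Phi_S\ge\Phi_{S'}$ on $[0,\infty)$, then $S$ can \emph{serve} $S'$. That is, the mass of $S$ can be distributed so that every item $(\nu,x)$ of $S'$ receives mass $\nu$ of mean price at most $x$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:lists}.

\section{From an escorted flow to disjoint paths}\label{sec:round}

In this section we prove Theorem~\ref{thm:round}. We build the paths bottom-up and keep as many of them as possible in a reserve of short paths. The others are balanced against each other, which makes long paths exponentially rare. A path that becomes long nevertheless is frozen. From then on it is extended only by reserve paths, and the escorts guarantee that short ones are available.

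\subsection{The invariants}

\noindent\textbf{Greedy families.}
Define a family $\cG_v$ of disjoint paths in $D_v$ as follows. At a leaf it consists of the arc. At a $P$-vertex it is the union, and at an $S$-vertex the sorted sum, of the families of the children. Every weighted family $S$ of paths in $D_v$ with congestion at most $F$ satisfies
\begin{equation}\label{eq:greedy}
\Phi_{\cG_v}\ge\Phi_S/F\quad\text{on }[0,\infty).
\end{equation}
This is clear at leaves, and both sides are additive at $P$-vertices. At $S$-vertices it follows from Lemma~\ref{lem:lists}(a) and the inequality
\begin{equation}\label{eq:subadd}
(p_1-x_1)_++(p_2-x_2)_+\ge(p_1+p_2-x_1-x_2)_+ .
\end{equation}

\noindent\textbf{Balancedness.}
Put $\mu=8F$ and $L=\lceil1+8\ln\mu\rceil$. A multiset of non-negative numbers $w_i$ is \emph{balanced} if $\sum_i(w_i-x)_+\le8\,|\{i:w_i>x\}|$ for all $x\ge0$. The following lemma is proved in Appendix~\ref{app:lists}.

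\begin{lemma}\label{lem:balance}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Balancedness is preserved by taking unions and by adding numbers from $[0,8]$.
\item If $q_1\ge\dots\ge q_n$ and $r_1\le\dots\le r_n$ are balanced, and the sums $q_i+r_i$ have mean at most $8$, then these sums are balanced.
\item A balanced multiset with total $W$ has at most $W/\mu$ members larger than $L$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Active and reserve paths.}
We define a list $Q_v$ that describes the escorts entering $\cT_v$ from outside. It has one item for each flow arc $a$ outside $D_v$ and each route $R$ containing $v$. The item has mass $\tau_a\cR_a(R)$, and its price is the length of $R$ within $\cT_v$. Items of price below $1$ have no skipped vertex in $\cT_v$. They therefore form a family of paths in $D_v$ of congestion at most $F$.

For each $v$ we construct pairwise disjoint paths in $D_v$, divided into \emph{active} paths $\cA_v$ and \emph{reserve} paths $\cZ_v$. Each active path has a \emph{weight}, and $W_v$ denotes the total weight. An active path is \emph{frozen} if its weight exceeds $L$. Otherwise its weight equals its length. We maintain the following.
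\begin{enumerate}[label=(I\arabic*),itemsep=1pt]
\item Reserve paths have length at most $4$, and $\Phi_{\cZ_v}\ge\Phi_{Q_v}/(4F)$ on $[0,1]$.
\item We have $|\cA_v|\le k_v\le|\cA_v|+|\cZ_v|$. The sum of $W_v$ and the lengths of the $k_v-|\cA_v|$ shortest reserve paths is at most $\theta_v$.
\item We have $|\cA_v|\le(\theta_v+W_v)/4$.
\item The weights are balanced.
\item Each frozen path \emph{owns} mass $\mu$ of the flow arcs in $D_v$, and no mass is owned twice. Its length is at most $2L+8\lambda$. Here $\lambda$ is the expected length within $\cT_v$ of a route from $\cR_a$, for $a$ drawn from the mass it owns.
\end{enumerate}
At the root, (I2) provides $k$ disjoint paths. By (I1) and (I5), each has length at most $2L+8\Lambda$. It remains to establish the invariants.

\subsection{The composition procedure}

\noindent\textbf{Easy vertices.}
Call $v$ \emph{easy} if $\cG_v$ has at least $k_v$ paths of length at most $2$. Every leaf is easy, since $\theta_a\le k_a$. At an easy vertex we ignore the children. We put $\cA_v=\emptyset$ and let $\cZ_v$ consist of all paths of $\cG_v$ of length at most $2$.

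Then (I1) follows from~\eqref{eq:greedy}. For (I2) with $k_v\ge1$, apply~\eqref{eq:greedy} with $F=1$ to a decomposition of the flow in $D_v$ into $k_v$ paths. Evaluate it at the $k_v$-th smallest length $p$ in $\cG_v$. It shows that the $k_v$ shortest paths of $\cG_v$ have total length at most $\theta_v$. The other invariants are trivial.

\head{Parallel composition.}
At a $P$-vertex that is not easy, we take the unions of the families of the children. All five invariants are preserved.

\head{Series composition.}
Let $u$ be an $S$-vertex with children $v$ and $w$, and assume that $u$ is not easy. Let $f_v$ and $b_v$ be the numbers of frozen and unfrozen paths in $\cA_v$, and likewise for $w$. Put
\[
n=\max\bigl\{f_v+f_w+\max\{b_v,b_w\},\ \lfloor\theta_u/4\rfloor\bigr\},\qquad b=n-f_v-f_w .
\]
By (I3) and (I2) for the children,
\begin{equation}\label{eq:n}
n\le(\theta_u+W_v+W_w)/4\le\theta_u/2\le k_u/2 .
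\end{equation}
For a frozen path of $\cA_w$, let $\pi>0$ be the expected length within $\cT_v$ of a route from $\cR_a$, for $a$ drawn from the mass it owns. All these routes contain $v$. We perform Steps~1 and~2 as written, and also with $v$ and $w$ exchanged.
\begin{enumerate}[itemsep=1pt]
\item One at a time, each frozen path of $\cA_w$ with $\pi\le1/2$ is extended by the longest remaining path of $\cZ_v$ of length at most $2\pi$.
\item Of the remaining paths of $\cZ_v$, the $k_u-n$ shortest are \emph{kept}, and the next $b-b_v$ are \emph{released}. Each frozen path of $\cA_w$ with $\pi>1/2$ is extended by one of the others. Any further paths are dropped.
\item On each side, the unfrozen active paths and the released paths together number $b$. We join the $i$-th longest of them on one side to the $i$-th shortest on the other. The results are active, with weight equal to length. Paths that were already frozen retain their weights.
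\item We form the sorted sum of the two kept families. Its paths of length above $4$ become active, with weight equal to length. The others form $\cZ_u$.
\end{enumerate}
Steps~1 and~2 need $f_w+(k_u-n)+(b-b_v)=k_u-f_v-b_v$ paths of $\cZ_v$. By (I2) there are that many.

\subsection{Analysis of the series composition}

\begin{lemma}\label{lem:take}
Step~1 can be carried out. Afterwards $\Phi_{\cZ_v}\ge\Phi_Q/(4F)$ on $[0,1]$, where $Q$ is the part of $Q_v$ that comes from flow arcs outside $D_u$.
\end{lemma}

\begin{proof}
We maintain this inequality with $Q$ equal to $Q_v$ minus the items owned by the frozen paths treated so far. This suffices, since owned mass lies in $D_w$.

The items of the next frozen path have mass $\mu$ and mean price $\pi$. By convexity they contribute at least $2(p-\pi)_+$ to $\Phi_Q(p)/(4F)$. Hence $\Phi_{\cZ_v}(2\pi)>0$, and a path of length at most $2\pi$ exists. Let $z$ be the length of the longest one. Remove it from $\cZ_v$, and remove the items from $Q$.

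For $p\le z$ the left-hand side is unchanged. For $2\pi\le p\le1$ it falls by at most $p$, whereas the right-hand side falls by at least $2(p-\pi)\ge p$. On $[z,2\pi]$ the new left-hand side is affine and the new right-hand side is convex. So the inequality holds there as well.
\end{proof}

We now verify the invariants at $u$.

\head{(I1).}
By Lemma~\ref{lem:take}, Lemma~\ref{lem:lists}(a) and~\eqref{eq:subadd}, the sorted sum $S$ of the two reserves left after Step~1 satisfies $\Phi_S\ge\Phi_{Q_u}/(4F)$ on $[0,1]$. Routes that skip $u$ contribute nothing on this interval.

Since $u$ is not easy, $\Phi_{\cG_u}(2)\le2k_u$. By~\eqref{eq:greedy}, the items of $Q_u$ of price below $1$ therefore have mass at most $2Fk_u$. After division by $4F$, this is at most $k_u/2\le k_u-n$. By Lemma~\ref{lem:lists}(b), the inequality survives if we keep only the $k_u-n$ shortest paths of $S$. These are the paths formed in Step~4. Removing those of length above $4$ has no effect on $[0,1]$.

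\head{(I2) and (I3).}
We have built exactly $k_u$ paths. At most $f_w$ paths leave $\cZ_v$ in Step~1. Hence the $k_u-f_v-b_v-f_w$ kept and released paths have total length at most that of the $k_u-f_v-b_v$ shortest paths of the original $\cZ_v$. The same holds for $w$. Frozen paths gain no weight, so (I2) follows by adding the two sides.

Invariant (I3) follows from~\eqref{eq:n}, because each path activated in Step~4 adds more than $4$ to the weight.

\head{(I4).}
Sort the weights of $\cA_v$ and the lengths of the paths released from $\cZ_v$ in non-increasing order, and append $f_w$ zeros. Do the same for $w$, with $f_v$ zeros, and reverse that sequence. Both sequences have $n$ terms and are balanced by Lemma~\ref{lem:balance}(a). Their termwise sums are exactly the weights after Step~3.

If $n\ge1$, these weights total at most $\theta_u<4(n+1)\le8n$. So they are balanced by Lemma~\ref{lem:balance}(b). Step~4 only adds weights of at most $8$.

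\head{(I5).}
A path that was already frozen grows by at most $2\pi$ in Step~1, or by at most $4<8\pi$ in Step~2. Its value $\lambda$ grows by $\pi$. A newly frozen path has length at most $2L$. By Lemma~\ref{lem:balance}(c), there are at most $\theta_u/\mu$ frozen paths in total. So $D_u$ has enough unowned mass to give $\mu$ to each new one.

\medskip
The procedure only needs the expected lengths of the escorts within subtrees, which the linear program provides. It runs in polynomial time, and Theorem~\ref{thm:round} is proved.\qed

\section{A dynamic program for escorted flows}\label{sec:dp}

In this section we prove Theorem~\ref{thm:dp}. The dynamic program has $O(\log m)$ levels, so it can afford an error of order $1/\log m$ per level. The difficulty is to describe the escorts in a part of the graph to this accuracy with only $O(\log m)$ bits.

\subsection{Clusters and tables}

\noindent\textbf{Clusters.}
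A \emph{cluster} $\Pi$ is a connected set of vertices of $\cT$. Its \emph{top} is its highest vertex. Its \emph{holes} are the vertices outside $\Pi$ whose parent lies in $\Pi$. Deleting a tree edge splits $\Pi$ into an upper and a lower \emph{part}, and the top of the lower part is a hole of the upper part.

\begin{lemma}\label{lem:cluster}
In polynomial time, $\cT$ can be split recursively into single vertices so that the recursion has depth $O(\log m)$ and every cluster that occurs has at most three holes.
\end{lemma}

The proof is in Appendix~\ref{app:dp}. From now on, ``cluster'' refers to this hierarchy, which has fewer than $4m$ members.

A route \emph{visits} $\Pi$ if it contains the top of $\Pi$. Its \emph{trace} on $\Pi$ records which vertices of $\Pi$ it contains, which of them it skips, and which holes it contains. That set of holes is the \emph{type} of the trace, so there are at most $8$ types. The length of the trace is the length of the route within $\Pi$.

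Suppose that $\Pi$ has two parts and that the lower one has top $z$. A trace on $\Pi$ is either an upper trace whose type does not contain $z$, or an upper trace whose type contains $z$ combined with an arbitrary lower trace.

\head{Parameters.}
Assume $m\ge2$. Choose an integer $h=\Theta(\log m)$ such that every vertex lies in at most $h$ clusters and $2^h\ge10^6m^3h^2$. Put
\[
\gamma=1+\frac1h,\qquad\eta=\frac1{3h},\qquad\beta=\frac1{6h^2},\qquad\xi=\frac1{16m^2},\qquad J=30h .
\]
Then $(1+\eta)^2\le\gamma$ and $\gamma^h\le e$. Let $\Gamma$ consist of $0$ and the powers of $1+\eta$ between $2^{-2h^2}$ and $2^h$. We use two kinds of lists.
\begin{itemize}[itemsep=1pt]
\item A \emph{sparse list} has at most $g$ items, with masses and prices in $\Gamma$. Here $g=O(\sqrt h\log h)$ is the bound from Lemma~\ref{lem:group} below.
\item A \emph{histogram} has one item of price $j/h$ for each $j=0,\dots,J$. Its mass $\nu_j$ is $0$ or a power of two in $[2^{-h},2^h]$. For $j<J$ we require $\nu_{j+1}\ge\nu_j/2$ whenever $\nu_j>2^{-h}$.
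\end{itemize}
As $|\Gamma|=O(h^3)$, there are $2^{O(\sqrt h\log^2h)}$ sparse lists. To count histograms, put $e_j=\log_2\nu_j$, with $e_j=-h-1$ if $\nu_j=0$. The sequence $e_j+j$ is non-decreasing and lies in an integer interval of length $O(h)$. So there are $2^{O(h)}$ histograms.

\head{Tables.}
A \emph{table} for $\Pi$ specifies values $(k_v,\theta_v)$ for the top and the holes of $\Pi$. Here $k_v\le k$ is an integer and $\theta_v\le k_v$ is a multiple of $1/(2m)$, both non-negative. For each type, the table also has a \emph{free} sparse list, a \emph{free} histogram and an \emph{anchored} histogram. We call the items of these lists \emph{classes}, and write $\nu_c$ and $x_c$ for the mass and price of a class $c$. The number of tables is polynomial in $m$.

Anchored classes will describe the escorts of the flow arcs inside $\Pi$. Free classes will describe traces on offer to the escorts of other arcs.

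\subsection{Transitions}

We decide bottom-up which tables are \emph{accepted}. A new table is assembled from \emph{sources} by means of \emph{recipes}.

\head{Single vertices.}
For $\Pi=\{v\}$, the values $(k_v,\theta_v)$ must be consistent. At a leaf $a$ this means $k_a\le1$ and $\theta_a=k_a\tau_a$. At an inner vertex it means that the flow rule holds and that $\theta_v$ is the sum of the values of the children.

Each trace on $\{v\}$ is a free source of its type, priced at its length. Its mass is unlimited, unless the trace uses an arc, in which case the mass is $2$. At a leaf $a$ there is also an anchored source of mass $k_a\tau_a$ and price $\tau_a$, which stands for the trace that uses $a$. Every source is a recipe.

\head{Larger clusters.}
We try every pair of accepted tables for the two parts whose values $(k_v,\theta_v)$ agree with each other and with the new table. The sources are the classes of these two tables, together with \emph{fresh} classes. There is one fresh class for each part, each type and each $j\in\{0,\dots,h\}$. It is free, has price $j/h$, and its mass is a variable.

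Let $z$ be the top of the lower part. A recipe is either an upper source whose type does not contain $z$, or an upper source whose type contains $z$ paired with a lower source. A recipe may contain at most one anchored source, and it is anchored if it contains one. Its type is the type of the combined trace, and its price $x_\rho$ is the sum of the prices of its sources.

\head{Acceptance.}
Take a variable $y_{\rho c}\ge0$ for each recipe $\rho$ and each class $c$ of the new table that have the same type and are both free or both anchored. A source $c'$ is \emph{consumed} to the extent $\sum_{\rho\ni c'}\sum_cy_{\rho c}$. The new table is accepted if the following system is feasible.
\begin{enumerate}[label=(T\arabic*),itemsep=1pt]
\item No source is consumed beyond its mass. At most $\xi$ anchored mass remains unconsumed in total.
\item Every free class $c$ satisfies $\sum_\rho y_{\rho c}\ge\nu_c/\gamma$ and $\sum_\rho y_{\rho c}(x_\rho-\gamma x_c)\le0$.
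\item Every anchored class $c$ satisfies $\sum_\rho y_{\rho c}=\nu_c$, and $\sum_{\rho\ni c'}y_{\rho c}(x_\rho-x_c)\le0$ for every anchored source $c'$.
\item Every fresh class is a weighted family of traces without skips, of its type and mass, whose mean length is at most its price. Together these families have congestion at most $1/h$.
\end{enumerate}
Condition (T4) is linear. Describe a family of mass $\nu$ and type $\sigma$ by its total weight on each vertex. These weights obey the flow rules, equal $\nu$ on the top and on the holes in $\sigma$, and vanish on the other holes. Conversely, any such non-negative weights decompose into traces of type $\sigma$. Each test is therefore a linear program of polynomial size.

The algorithm stores one derivation for each accepted table. It succeeds if it accepts a table for $\cT$ in which the root has value $k$. The stored derivations then define a flow with $\theta_v\le k_v$ for all $v$, and we return this flow. The running time is polynomial.

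\begin{lemma}\label{lem:sound}
The returned flow is $(82,22)$-escorted.
\end{lemma}

\begin{proof}
Let $d\le h$ be the height of a cluster $\Pi$ in the hierarchy, with $d=1$ for single vertices. By induction, we realise each class $c$ of the table of $\Pi$ in the derivation by a weighted family of traces of its type, of total weight $\nu_c$. Each trace in an anchored class has an \emph{anchor}, which is a flow arc that it uses. The families have these properties:
\begin{itemize}[nosep]
\item The mean length in a free class $c$ is at most $\gamma^dx_c$. In an anchored class, the same bound holds for each anchor separately.
\item Each flow arc $a$ in $\Pi$ is the anchor of weight at most $\tau_a$. The total shortfall is at most $\xi$ times the number of clusters contained in $\Pi$.
\item All the families together have congestion at most $\gamma^d(3+d/h)$.
\end{itemize}

To realise $c$, give each recipe $\rho$ the weight $y_{\rho c}$, draw a trace independently from each of its sources, and combine the traces. If $c$ is free, rescale the result to weight $\nu_c$. By (T2), the scaling factor is at most $\gamma$.

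The length bounds follow from (T2) and (T3), since all anchors in a source $c'$ receive the same mixture of recipes. The shortfall bound follows from (T1). For the congestion, note that the sources of a single vertex have congestion at most $3$. For a larger cluster, the two parts have no arc in common, and the fresh classes add at most $1/h$ before rescaling.

At the root, the traces are routes. The total shortfall is below $4m\xi=1/(4m)\le\tau_a/2$, so every flow arc $a$ is the anchor of weight at least $\tau_a/2$. Normalising these routes gives $\cR_a$. The expected length is at most $eJ/h<82$, and the congestion is at most $2\cdot4e<22$.
\end{proof}

\subsection{The dynamic program succeeds}

Fix $k$ disjoint paths of length at most $1$, which we call the \emph{given paths}, and let $k_v,\theta_v$ describe their flow. Let $\theta_\Pi$ be the total length of the flow arcs in $\Pi$. We construct a table for every cluster and show that all of these tables are accepted.

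To fit the traces of the given paths into sparse lists, we have to raise some of their prices. A single path may collect many raises. However, such paths are so rare that their escorts can be diverted to other paths and paid for with fresh classes.

\head{Step 1: Nominal prices.}
The next lemma describes the raises. It is proved in Appendix~\ref{app:dp}.

\begin{lemma}\label{lem:group}
Let $q_1,\dots,q_n\ge0$ have mean $\bar q$. Let $x_0$ be the maximum of $\beta\bar q$ and the $\lceil\beta n\rceil$-th smallest $q_i$, and put $x_i=\max\{q_i,x_0\}$.
\begin{enumerate}[label=(\alph*),nosep]
\item We have $\sum_i(x_i-q_i)\le3\beta\sum_iq_i$.
\item Let $S$ be the list of items $(\nu_i,x_i)$, for any masses $\nu_i\in[1,2]$. Its items can be divided into at most $g=O(\sqrt h\log h)$ groups with the following property. Replace each group, of total mass $\hat\nu$ and mass-weighted mean price $\hat x$, by the single item $((1+\eta)\hat\nu,\ \hat x/(1+\eta))$. Then the resulting list $\hat S$ satisfies $\Phi_{\hat S}\ge\Phi_S$ on $[0,\infty)$.
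\end{enumerate}
\end{lemma}

For every given path $P$ that visits $\Pi$, we define a nominal price $x(P,\Pi)$ bottom-up. If $\Pi$ is a single vertex, let $q(P,\Pi)$ be the length of the trace of $P$. Otherwise let it be the sum of the nominal prices of $P$ in the parts it visits. Apply Lemma~\ref{lem:group} to these numbers, separately for each type, to obtain $x(P,\Pi)$. The difference $r(P,\Pi)=x(P,\Pi)-q(P,\Pi)$ is the \emph{raise}.

By induction, both $\sum_Pq(P,\Pi)$ and $\sum_Px(P,\Pi)$ are at most $(1+3\beta)^h\theta_\Pi\le2\theta_\Pi$. Hence
\begin{equation}\label{eq:raise}
\sum_Pr(P,\Pi)\le6\beta\theta_\Pi=\theta_\Pi/h^2 .
\end{equation}
For each cluster and type, either all nominal prices are $0$, or all lie between $(\beta/k)^h/(2m)\ge2^{-h^2}$ and $2k$.

For a vertex $u$, let $E(P,u)$ be the total raise of $P$ over all clusters contained in $\cT_u$. Call $P$ \emph{bad at $u$} if $E(P,u)>1$. A path that is bad at $u$ is bad at every ancestor of $u$. No path is bad at a leaf, because a single number is never raised. Each arc lies in at most $h$ clusters, so~\eqref{eq:raise} gives
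\begin{equation}\label{eq:bad}
|\{P:P\text{ is bad at }u\}|\le\sum_PE(P,u)\le\theta_u/h .
\end{equation}

\noindent\textbf{Step 2: Tokens and their routes.}
Regard the mass of each flow arc $a$ as divisible into \emph{tokens} with anchor $a$. The \emph{own path} of these tokens is the given path $P$ through $a$. The tokens on one given path have total mass at most $1$. If $P$ is not bad at the root, the route of the token is $P$. Otherwise the token \emph{stops} at the lowest ancestor $u$ of $a$ at which $P$ is bad.

By~\eqref{eq:bad}, the tokens that stop within any subtree $\cT_u$ have mass at most $\theta_u/h$. Working bottom-up, we can therefore assign each token that stops at $u$ to a flow arc in $D_u$, so that every flow arc $a'$ receives mass at most $\tau_{a'}/h$. The given path through this arc is the \emph{guide} of the token. It contains $u$, and
\begin{equation}\label{eq:guide}
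\text{each given path is the guide of tokens of total mass at most }1/h .
\end{equation}

Let $v$ be the child of $u$ with $a\in\cT_v$, and let $w$ be the other child. The route of the stopped token follows its own path in $\cT_v$, contains $u$, and follows its guide outside $\cT_u$. If $u$ is an $S$-vertex, the route skips $w$. Its length is at most $3$.

A cluster is \emph{special} for a token if it contains the anchor, the stopping vertex or the skipped vertex. Each token has at most $3h$ special clusters. Clusters are connected, so any other cluster that the route visits is of one of two kinds.
\begin{itemize}[nosep]
\item An \emph{own} cluster lies in $\cT_v$, and the trace is that of the own path. For a token that does not stop, every visited cluster that is not special is an own cluster.
\item A \emph{guided} cluster lies outside $\cT_u$, and the trace is that of the guide.
\end{itemize}
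Each visited part of an own cluster is own. If an own cluster is a part of $\Pi$, then $\Pi$ is own or special. By the choice of $u$, the raises of the own path over all own clusters total at most $1$.

\head{Step 3: The sparse lists.}
Let $\nu(P,\Pi)\in[1,2]$ be $1$ plus the mass of the tokens with own path $P$ for which $\Pi$ is an own cluster. For each type, apply Lemma~\ref{lem:group}(b) to the items $(\nu(P,\Pi),x(P,\Pi))$. Round the resulting masses up to $\Gamma$ and the prices down to $\Gamma$. The result is the sparse list of $\Pi$ for this type.

By Lemma~\ref{lem:lists}(c), this list can supply mass $\nu(P,\Pi)$ of mean price at most $x(P,\Pi)$ to every $P$ simultaneously. We call this supply the \emph{allotment} of $P$ in $\Pi$. Moreover, the class $c$ that comes from a group satisfies
\begin{equation}\label{eq:class}
\hat\nu\ge\nu_c/\gamma\qquad\text{and}\qquad\hat x\le\gamma x_c .
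\end{equation}

\noindent\textbf{Step 4: The histograms.}
We go through the clusters bottom-up. In a cluster $\Pi$, each token for which $\Pi$ is special receives an integer \emph{label}, unless it is discarded. The initial label is $\lceil hx\rceil$. If $\Pi$ is a single vertex, $x$ is the length of the trace. Otherwise $x$ is the sum of the following prices over the parts $\Pi'$ that the route visits:
\begin{itemize}[nosep]
\item the final label in $\Pi'$ divided by $h$, if $\Pi'$ is special;
\item the nominal price of the own path in $\Pi'$, if $\Pi'$ is own;
\item the length of the trace, rounded up to a multiple of $1/h$, if $\Pi'$ is guided.
\end{itemize}
A token that was discarded in one of the parts is discarded in $\Pi$ too.

We now separate the tokens by type, and by whether $\Pi$ contains their anchor. For each of these at most $16$ sets, we scan $j=0,\dots,J$. Let $M_j$ be the mass that currently has label $j$.
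\begin{itemize}[nosep]
\item If $M_j<2^{1-h}$, discard this mass and put $\nu_j=0$.
\item Otherwise let $\nu_j$ be the largest power of two that is at most $M_j/2$. Each token with label $j$ keeps its label with probability $\nu_j/M_j$, and is otherwise \emph{pushed} to label $j+1$.
\end{itemize}
Here a random choice means splitting the token's mass in these proportions. Tokens whose label exceeds $J$ are discarded. In the second case $M_{j+1}\ge\nu_j$, so the $\nu_j$ form a histogram. It is anchored if $\Pi$ contains the anchors, and free otherwise. This completes the table of $\Pi$.

\begin{lemma}\label{lem:discard}
The tokens that are ever discarded have total mass at most $\xi$.
\end{lemma}

\begin{proof}
The rule for small $M_j$ discards at most $4m\cdot16\cdot(J+1)\cdot2^{1-h}\le\xi/2$ in total.

Apart from pushes, a label divided by $h$ is at most $10$. The length of the route contributes at most $3$, and the raises contribute at most $1$. Rounding the initial labels contributes at most $3$. So does rounding in guided parts, as every special cluster has at most one guided part. A label above $J=30h$ thus requires more than $20h$ pushes.

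Whatever happened before, each push has probability less than $3/4$. The number of pushes of a token is therefore dominated by a sum of $3h$ independent variables $G$ with $\Pr[G\ge i]=(3/4)^i$. Since $\mathbb E[(8/7)^G]=7/4$, this sum exceeds $20h$ with probability at most
\[
(7/4)^{3h}(7/8)^{20h}\le2^{-h}.
\]
The total mass of all tokens is at most $m$, and $m2^{-h}\le\xi/2$.
\end{proof}

\begin{lemma}\label{lem:complete}
All the constructed tables are accepted.
\end{lemma}

\begin{proof}
We argue bottom-up and exhibit a solution of (T1)--(T4). First let $\Pi$ have two parts.

To assemble a sparse class, take each path $P$ in its group, draw mass $\nu(P,\Pi)$ proportionally from the allotment of $P$ in each visited part, and pair the draws independently. The mean price for $P$ is at most $q(P,\Pi)\le x(P,\Pi)$. So~\eqref{eq:class} gives (T2).

To assemble a histogram class, take each token in it and choose a source in each visited part. In a special part, take the histogram class of the token. In an own part, draw proportionally from the allotment of its own path. In a guided part, take the fresh class with the type and rounded length of its trace. The mean price for each single token is at most its label divided by $h$. This gives (T2) for free histogram classes and (T3) for anchored ones.

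The fresh classes consist of the traces of guides, so (T4) follows from~\eqref{eq:guide}.

For (T1), note that a histogram class of a part is consumed only by its own tokens. The unconsumed anchored mass consists of discarded tokens, so it is at most $\xi$ by Lemma~\ref{lem:discard}. The allotment of $P$ in a part $\Pi'$ is consumed to the extent $\nu(P,\Pi)$ by the sparse list of $\Pi$. Beyond that, it is consumed only by tokens on $P$ for which $\Pi'$ is own and $\Pi$ is special. By Step~2, the total is at most $\nu(P,\Pi')$.

If $\Pi$ is a single vertex, we proceed in the same way with the actual traces as sources. At a leaf $a$, the free source that uses $a$ is consumed only by the sparse list, to the extent $\nu(P,\Pi)\le2$. The anchored source is consumed by the tokens with anchor $a$, except for those that are discarded.
\end{proof}

In particular, the table of $\cT$ is accepted. Together with Lemma~\ref{lem:sound}, this proves Theorem~\ref{thm:dp}.\qed

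\section{A quasi-polynomial approximation scheme}\label{sec:qptas}

With quasi-polynomial time, we can record the traces of all $k$ paths directly.

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
Let $\varepsilon\le1$. As in the proof of Theorem~\ref{thm:main}, it suffices to succeed for every guess $T\ge\OPT>0$. Round all lengths up to multiples of $\varepsilon T/m$. The optimal paths then have length at most $(1+\varepsilon)T$.

We use the clusters and the number $h$ from Section~\ref{sec:dp}, and only traces without skips. A \emph{label} is $0$ or a number $(\varepsilon T/m)(1+\varepsilon/h)^i$, with an integer $i\ge0$, that is at most $e^\varepsilon(1+\varepsilon)T$. For fixed $\varepsilon$ there are $N=O(\log^2m)$ labels. A trace on a single vertex is labelled with its length, rounded up to a label. A trace on a larger cluster is labelled with the sum of the labels in the parts, again rounded up. Traces for which no such label exists are not allowed. A label is at least the length of the trace and at most $(1+\varepsilon/h)^h\le e^\varepsilon$ times that length.

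For each cluster we compute all \emph{profiles} of families of at most $k$ arc-disjoint traces. A profile gives the number of traces of each type and label. For single vertices this is immediate. For a larger cluster, let $z$ be the top of its lower part. The upper traces whose type contains $z$ must be matched bijectively to the lower traces, and every such matching is allowed. The resulting profile depends only on the two profiles and on the number of matched pairs for each combination of types and labels. We enumerate these $(k+1)^{O(N^2)}=m^{O(\log^4m)}$ possibilities, and store one family for each profile.

If $T\ge\OPT$, the root has a profile with $k$ traces. Any such profile gives $k$ disjoint paths of length at most $e^\varepsilon(1+\varepsilon)T$. Rescaling $\varepsilon$ finishes the proof.
\end{proof}

\section{Conclusion}

On series-parallel digraphs, \MMDP{} and train routing have constant-factor approximations in polynomial time and approximation schemes in quasi-polynomial time. Under the usual complexity assumptions, they are thus strictly easier to approximate there than on acyclic digraphs. Several questions remain.
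\begin{itemize}
\item Is there a PTAS on series-parallel digraphs? Strong \textsf{NP}-hardness excludes an FPTAS, so this is the natural goal. Our method loses constant factors both when a token changes to a guide and when a frozen path takes reserve paths away from others.
\item Is there a simple and fast algorithm with a small constant ratio?
\item Does Theorem~\ref{thm:main} extend to digraphs of bounded treewidth? Section~\ref{sec:round} uses that any two paths in consecutive subgraphs can be joined, which fails for larger separators.
\end{itemize}

\appendix

\section{Price lists and balancedness -- Proofs of Lemmas~\ref{lem:lists} and~\ref{lem:balance}}\label{app:lists}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
(a) Let $q_1\le q_2\le\cdots$ and $r_1\le r_2\le\cdots$ be the lengths in $S_1$ and $S_2$. Pad both sequences with $\infty$, and put $q_0=r_0=0$. Choose $j$ with $q_j+r_j\le p\le q_{j+1}+r_{j+1}$. Then choose $p_1\in[q_j,q_{j+1}]$ and $p_2\in[r_j,r_{j+1}]$ with sum $p$. Both sides of the claimed equation equal $\sum_{i=1}^j(p-q_i-r_i)$.

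(b) We may assume that $M>0$ and that $S$ has mass more than $M$. Let $x$ be the highest price kept. On $[0,x]$ the function $\Phi_S$ does not change. Beyond $x$ it now has slope $M$, whereas $\Phi_{S'}$ has slope at most $M$ on $[0,b)$.

(c) Letting $p\to\infty$ shows that $S$ has at least the mass of $S'$. By (b), we may assume that the two masses are equal, and then that both are $1$. We now use Strassen's theorem for the increasing concave order~\cite{Str}, \cite[Section~4.A]{SS}. It states that if $X$ and $Y$ are integrable random variables with $\mathbb E(p-X)_+\ge\mathbb E(p-Y)_+$ for all $p$, then they have a coupling with $\mathbb E[X\mid Y]\le Y$. Such a coupling is the required distribution of mass.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
(a) Both sides of the defining inequality are additive, and a single number in $[0,8]$ is balanced.

(b) Put $w_i=q_i+r_i$ and fix $x\ge0$. It suffices to show that $w_i-x$ has mean at most $8$ on every maximal interval $I$ of indices with $w_i>x$. If $I$ contains all indices, this follows from the assumption on the mean.

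Otherwise $I$ is adjacent to an index $j$ with $w_j\le x$. By symmetry, assume that $j$ lies to the right of $I$. For $i\in I$ we have $r_i\le r_j$, and hence $w_i-x\le q_i-q_j$. As $q$ is non-increasing, the mean of $q_i-q_j$ over $I$ is at most its mean over all $i<j$. That mean is at most $8$, by the balancedness of $q$ at the threshold $q_j$.

(c) The continuous, piecewise linear function $G(x)=\sum_i(w_i-x)_+$ has right derivative $-|\{i:w_i>x\}|\le-G(x)/8$. So $G(x)\le We^{-x/8}$. The number of members above $L$ is at most $G(L-1)\le W/\mu$.
\end{proof}

\section{Clusters and sparse lists -- Proofs of Lemmas~\ref{lem:cluster} and~\ref{lem:group}}\label{app:dp}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Consider a cluster with $N\ge2$ vertices and at most two holes. Its maximum degree is at most $3$. Deleting the edge from a centroid to its largest branch therefore leaves parts with at most $3N/4$ vertices. Each part has at most three holes.

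If a cluster has three holes, take a lowest vertex $v$ in it with at least two holes among its descendants. As $\cT$ is binary, $v$ has exactly two such holes, and so $v$ is not the top. Deleting the edge above $v$ leaves two parts with two holes each.

Hence the size shrinks by a factor of $3/4$ at least every second step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
(a) Raising the numbers to $\beta\bar q$ costs at most $\beta n\bar q$. At least $(1-\beta)n\ge n/2$ of the numbers are no smaller than the $\lceil\beta n\rceil$-th smallest, so the latter is at most $2\bar q$. Fewer than $\beta n$ numbers lie below it, and raising them to it costs at most $2\beta n\bar q$.

(b) If $\bar q=0$, one group suffices. Otherwise sort the items by $x_i$, and put $M_i=\nu_1+\dots+\nu_i$.

The first group consists of the items with $x_i=x_0$. There are at least $\beta n$ of them.

The last group, which may be empty, consists of the items with $x_i>4\bar q/\eta$. These were not raised, so there are at most $\eta n/4$ of them. Their mass is at most $\eta n/2$, which is at most $\eta$ times the mass of all other items.

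The remaining items are grouped by the pair
\[
\bigl(\lfloor\log_{1+\sqrt\eta}x_i\rfloor,\ \lfloor\log_{1+\sqrt\eta}M_i\rfloor\bigr).
\]
Both coordinates are non-decreasing in $i$. Moreover, $x_i\in[\beta\bar q,4\bar q/\eta]$ and $M_i\in[\beta n,2n]$. So the groups are intervals, and there are $O(\sqrt h\log h)$ of them.

Fix $p\ge0$. If $j$ is the final index of a group, then summing over the groups up to $j$ gives
\begin{equation}\label{eq:prefix}
\Phi_{\hat S}(p)\ge\sum_{l\le j}\nu_l\bigl((1+\eta)p-x_l\bigr)=\eta pM_j+\sum_{l\le j}\nu_l(p-x_l).
\end{equation}
Let $i$ be the largest index with $x_i<p$. If there is none, then $\Phi_S(p)=0$ and there is nothing to prove.

Suppose that $i$ is not in the last group, and let $j$ be the final index of its group. The last sum in~\eqref{eq:prefix} falls short of $\Phi_S(p)$ by
\[
\sum_{i<l\le j}\nu_l(x_l-p)\le(M_j-M_i)(x_j-x_i)\le\eta M_ix_i\le\eta pM_j .
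\]
This also covers the first group, for which $j=i$.

If $i$ is in the last group, let $j$ be the index just before that group. The shortfall is at most $p$ times the mass of the last group, which is again at most $\eta pM_j$.

In both cases~\eqref{eq:prefix} gives $\Phi_{\hat S}(p)\ge\Phi_S(p)$.
\end{proof}

\end{document}
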